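# A short proof of the large-mass limit for quantum gases in the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garouniatis, Saksida and Sohinger proved that an interacting quantum gas converges to the classical gas as the particle mass tends to infinity. We reprove their finite-volume theorems, with the same rates, from one application of Duhamel's formula and one count of permutations. The argument uses no path integrals. It treats the partition function and all reduced density matrices, for bosons and fermions, at once. We also reprove their two infinite-volume theorems, replacing the cluster expansion by a single contraction estimate.

## 1. Results

### Setting

Let $\Lambda=\mathbb R^d/L\mathbb Z^d$ with $L\ge1$. On $\Lambda$ and its powers, $|\cdot|$ is the periodic Euclidean distance to $0$. Let $\nu\in(0,1]$ be the inverse mass, fix $\zeta>0$, and put
$$w=\zeta\nu^{d/2},\qquad a=\zeta(2\pi)^{-d/2}.$$
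These are the quantum fugacity (written $z^\nu$ in [GSS]) and the classical activity. For an even continuous potential $v$ on $\Lambda$, let
$$V(x)=\sum_{i<j}v(x_i-x_j),\qquad H_N=-\tfrac\nu2\Delta+V\quad\text{on }L^2(\Lambda^N),$$
and let $K_N(x,y)$ be the continuous kernel of $e^{-H_N}$.

Put $\chi(\pi)=1$ for bosons and $\chi(\pi)=\operatorname{sgn}\pi$ for fermions. Write $xu$ for concatenation and $(\pi y)_i=y_{\pi(i)}$. On the symmetric or antisymmetric subspace, $e^{-H_N}$ has kernel $\frac1{N!}\sum_\pi\chi(\pi)K_N(x,\pi y)$. The definitions of the grand-canonical partition function $\Xi$ and the reduced density matrices $\Gamma_p$ therefore read $\Xi=F_0$ and $\Gamma_p=F_p/\Xi$, where
$$F_p(x,y)=\sum_{n\ge0}\frac{w^{p+n}}{n!}\sum_{\pi\in S_{p+n}}\chi(\pi)\int_{\Lambda^n}K_{p+n}\big(xu,\pi(yu)\big)\,du,\qquad x,y\in\Lambda^p. \tag{1}$$
For both statistics $\Xi\ge1$, since $\Xi$ is $1$ plus a sum of traces of positive operators. The classical counterparts are
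$$\Xi^0(x)=\sum_{n\ge0}\frac{a^n}{n!}\int_{\Lambda^n}e^{-V(xu)}\,du,\qquad \Xi^0=\Xi^0(\emptyset)\ge1,\qquad \rho_p(x)=a^p\,\frac{\Xi^0(x)}{\Xi^0}.$$

### Previous work

Classical limits of partition functions are an old subject; see [CSS, S1]. Ginibre [G] introduced the Brownian loop representation and used it to construct the thermodynamic limit at low activity. Fröhlich, Knowles, Schlein and Sohinger [FKSS] proved the large-mass limit for lattice bosons. The best results I know in the present setting, and the only proofs of them, are those of Garouniatis, Saksida and Sohinger [GSS].

* **Finite volume** (Theorems 1.3 and 1.5 for bosons, 4.1 and 4.2 for fermions). For stable $\alpha$-Hölder potentials, $|\Xi-\Xi^0|\lesssim\nu^{\alpha/2}e^{CL^d}$. Moreover, $\Gamma_p(x,y)$ tends to $\rho_p(x)\sum_{\pi:\,x=\pi y}\chi(\pi)$, with error at most a constant times
$$\nu^{\alpha/2}+\sum_{\pi:\,x\ne\pi y}\ \prod_{i=1}^p\Big(\nu^{d/2}+e^{-|x_i-y_{\pi(i)}|^2/2\nu}\Big).$$
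* **Infinite volume** (Theorems 1.11 and 1.12). Consider bosons with $v\ge0$ and $v+|\nabla v|\lesssim(1+|x|)^{-d-\varepsilon_0}$. Assume $\zeta<1/e$ and $1+\|v\|_1\le c_d(\log\zeta^{-1}-1)$, with $c_d$ small. Then $L^{-d}\log\Xi$ converges as $L\to\infty$, uniformly in $\nu$, and its limit tends to the classical one as $\nu\to0$. Also $\lim_{\nu\to0}\lim_{L\to\infty}\Gamma_p=0$ locally in $L^\infty_xL^1_y$.

### What is new

The main contribution is the shorter proofs. They also give slightly stronger statements.

**Theorem 1 (finite volume).** Suppose that $V\ge-BN$ on $\Lambda^N$ for all $N$, and that $|v(x)-v(y)|\le A|x-y|^\alpha$, where $B\ge0$ and $0<\alpha\le1$. There is $C=C(d,\zeta,B)$ such that, whenever $we^B\le\frac12$,
$$|\Xi-\Xi^0|\le C(1+A)\,\nu^{\alpha/2}e^{CL^d}, \tag{2}$$
and, for all $p\ge1$ and $x,y\in\Lambda^p$,
$$\Big|\Gamma_p(x,y)-\rho_p(x)\sum_{\pi\in S_p}\chi(\pi)\,e^{-|x-\pi y|^2/2\nu}\Big|\le p!\,C^p(1+A)\,\nu^{\alpha/2}e^{CL^d}. \tag{3}$$

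The condition $we^B\le\frac12$ says that $\nu$ is small. It is also imposed in [GSS, proof of Proposition 2.2]. To recover the density-matrix estimate of [GSS], move the terms with $x\ne\pi y$ in (3) to the right-hand side and use $\rho_p\le(ae^B)^p\exp(ae^BL^d)$. Estimate (3) also identifies the off-diagonal profile, with an error uniform in $x,y$.

**Theorem 2 (infinite volume).** Let $v:\mathbb R^d\to[0,\infty)$ be even and continuous, with $v(x)\lesssim(1+|x|)^{-d-\varepsilon_0}$ for some $\varepsilon_0>0$. Consider bosons on $\Lambda$ with potential $v_L=\sum_{m\in\mathbb Z^d}v(\cdot+Lm)$. Let $\nu_0\in(0,1]$ satisfy
$$w_0:=\zeta\nu_0^{d/2}<1,\qquad q:=\frac{a\|v\|_1}{(1-w_0)^2}<1. \tag{4}$$
Put $g(\nu,L)=L^{-d}\log\Xi$ for $\nu>0$, and $g(0,L)=L^{-d}\log\Xi^0$. Then, as $L\to\infty$:

1. $g(\cdot,L)$ converges uniformly on $[0,\nu_0]$ to a continuous function. In particular, $\lim_{\nu\to0}\lim_{L\to\infty}g(\nu,L)=\lim_{L\to\infty}g(0,L)$.
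2. For each $\nu\in(0,\nu_0]$, $\Gamma_p$ converges locally uniformly to a kernel $\Gamma_p^\infty\ge0$, and
$$\sup_x\int_{\mathbb R^{dp}}\Gamma_p^\infty(x,y)\,dy\le p!\Big(\frac w{1-w}\Big)^p=O(\nu^{pd/2}).$$

The hypothesis of [GSS] with any $c_d\le1$ gives $\zeta\le e^{-2-\|v\|_1}$. Then (4) holds with $\nu_0=1$ and $q\le e^{-3}(1-e^{-2})^{-2}$. So Theorem 2 contains their Theorems 1.11 and 1.12. It needs no derivative of $v$, and the bound in part 2 is global and has a rate. I do not treat their side results on Dirichlet boundary conditions and density tuning, or their sketched extension to fermions in infinite volume.

### Method and tools

In finite volume, [GSS] passes to the loop representation, removes long loops, removes long open paths, and collapses short loops using Brownian bridge estimates. It then distinguishes cases for $(x,y)$ and adapts each step to fermions. Section 2 replaces all this by one termwise estimate of (1). In infinite volume, [GSS] uses a cluster expansion theorem, a tree-graph bound, tree counting, and estimates for long and distant paths. Section 3 uses none of these.

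The underlying ideas are classical. Freezing a coefficient is the first step of Levi's parametrix method. The permutation count is the insertion argument behind Ewens' sampling formula. The recursion in Section 3 adapts to loops the interpolation of Meeron [M] and the density identity of Michelen and Perkins [MP] for classical gases.

Besides Duhamel's formula, Theorem 1 uses one textbook fact. For continuous $V$ on a torus, $T=-\frac\nu2\Delta$ and $s>0$, the operator $e^{-s(T+V)}$ has a continuous kernel, and by Trotter's formula
$$0\le e^{-s(T+V)}(x,y)\le e^{-s\min V}e^{-sT}(x,y). \tag{5}$$
Theorem 2 also uses the Feynman–Kac formula and the Markov property, in the form stated in Section 3. See [S2] for this background.

## 2. Proof of Theorem 1

Let $G_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/2t}$ on $\mathbb R^d$. Let $\psi_t=\sum_mG_t(\cdot+Lm)$ be the heat kernel of $\Lambda$, and let $Q=[-L/2,L/2]^d$. For $t>0$ and $z\in Q$,
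$$0\le\psi_t(z)-G_t(z)\le C_d\sqrt t\,L^{-d-1}, \tag{6}$$
$$\big(1+(|z|/\sqrt t)^\alpha\big)\,\psi_t(z)\le C_d\,\psi_{2t}(z). \tag{7}$$
For (6), sum over $m\neq0$ using $G_t(\xi)\lesssim\sqrt t\,|\xi|^{-d-1}$ and $|z+Lm|\ge L|m|/2$. For (7), sum over all $m$ using $G_t(\xi)=2^{d/2}e^{-|\xi|^2/4t}G_{2t}(\xi)$ and $|z|\le|z+Lm|$.

**Lemma 3 (freezing the potential).** There is $M=M(d,\zeta,B)$ such that $\varphi:=we^B\psi_\nu\le M$ and, for all $N$ and all $x,y\in\Lambda^N$,
$$0\le w^NK_N(x,y)\le\prod_{i=1}^N\varphi(x_i-y_i), \tag{8}$$
$$\big|w^NK_N(x,y)-a^Ne^{-V(x)}e^{-|x-y|^2/2\nu}\big|\le(1+A)M^N\nu^{\alpha/2}. \tag{9}$$

*Proof.* Here $C$ denotes constants depending only on $d,\zeta,B$. By (6), $w\psi_\nu\le C$ and $w\psi_{2\nu}\le C$. Inequality (8) follows from (5) and $V\ge-BN$.

Let $\Psi_t(x)=\prod_i\psi_t(x_i)$. Fix $x$, and compare $H_N$ with the operator whose potential is the *constant* $V(x)$. Duhamel's formula gives
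$$K_N(x,y)-e^{-V(x)}\Psi_\nu(x-y)=\int_0^1\!ds\int_{\Lambda^N}\!du\;e^{-sV(x)}\Psi_{s\nu}(x-u)\,\big(V(x)-V(u)\big)\,e^{-(1-s)H_N}(u,y).$$
We have $|V(x)-V(u)|\le AN\sum_i|x_i-u_i|^\alpha$. So by (5) and (7) the integrand has modulus at most
$$AN^2C^N\nu^{\alpha/2}\,\Psi_{2s\nu}(x-u)\,\Psi_{2(1-s)\nu}(u-y).$$
The last two factors integrate in $u$ to $\Psi_{2\nu}(x-y)\le(C/w)^N$. Hence
$$\big|w^NK_N(x,y)-e^{-V(x)}w^N\Psi_\nu(x-y)\big|\le AN^2C^N\nu^{\alpha/2}.$$

By (6), for $z\in Q$ the numbers $w\psi_\nu(z)$ and $wG_\nu(z)=ae^{-|z|^2/2\nu}$ lie in $[0,C]$ and differ by at most $C\sqrt\nu$. Thus $w^N\Psi_\nu(x-y)$ and $a^Ne^{-|x-y|^2/2\nu}$ differ by at most $NC^N\sqrt\nu$. Since $e^{-V(x)}\le e^{BN}$ and $N^2\le4^N$, (9) follows. ∎

**Chains and loops.** Given $\pi\in S_{p+n}$, draw a link from each label $i$ to $\pi(i)$. Starting from $i\le p$, follow the links until they first return to $\{1,\dots,p\}$, say at $\sigma(i)$. This defines $p$ *chains* and a permutation $\sigma\in S_p$. The remaining links form the cycles of $\pi$ that avoid $\{1,\dots,p\}$. Call these *loops*, and let $c(\pi)$ be their number. Then $c(\pi)\le n$, with equality exactly when $\pi$ fixes every label above $p$. Moreover,
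$$\sum_{\pi\in S_{p+n}}\theta^{c(\pi)}=p!\,(\theta+p)(\theta+p+1)\cdots(\theta+p+n-1). \tag{10}$$
To see this, start from an element of $S_p$ and insert $p+1,\dots,p+n$ in turn. Each new label either forms a new loop or is placed directly after one of the labels already present.

*Proof of Theorem 1.* Fix $p\ge0$ and $x,y\in\Lambda^p$. For $\pi\in S_{p+n}$ put
$$I_\pi=w^{p+n}\int_{\Lambda^n}K_{p+n}\big(xu,\pi(yu)\big)\,du.$$
If $c(\pi)=n$, regard $\pi$ as an element of $S_p$ and put $J_\pi=a^{p+n}e^{-|x-\pi y|^2/2\nu}\int_{\Lambda^n} e^{-V(xu)}du$. Otherwise put $J_\pi=0$. Replacing $I_\pi$ by $J_\pi$ in (1) turns $F_p$ into
$$F_p^0(x,y)=a^p\,\Xi^0(x)\sum_{\pi\in S_p}\chi(\pi)\,e^{-|x-\pi y|^2/2\nu}.$$
With $\theta=2ML^d$ and $E=(1+A+2\zeta e^B)\nu^{\alpha/2}$, we claim that
$$|I_\pi-J_\pi|\le E\,M^p\,2^{-n}\,\theta^{c(\pi)}. \tag{11}$$

If $c(\pi)=n$, this is (9) integrated over $u$.

If $c=c(\pi)<n$, apply (8). The resulting integral factorises over chains and loops. Put $\varepsilon=\int_\Lambda\varphi=we^B\le\frac12$, so that the convolution powers satisfy $\varphi^{*k}\le M\varepsilon^{k-1}$. A chain with $k$ links contributes $\varphi^{*k}(x_i-y_{\sigma(i)})$, and a loop with $k$ links contributes $L^d\varphi^{*k}(0)$. There are $p+n$ links in $p+c$ pieces, so
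$$0\le I_\pi\le M^p(ML^d)^c\varepsilon^{n-c}\le2\varepsilon\,M^p\,2^{-n}\theta^c.$$
Since $2\varepsilon=2\zeta e^B\nu^{d/2}\le E$, this proves (11).

Now sum (11), using (10) and the binomial series:
$$|F_p-F_p^0|\le E\,M^pp!\sum_{n\ge0}\frac{(\theta+p)\cdots(\theta+p+n-1)}{n!}\,2^{-n}=E\,M^pp!\,2^{\theta+p}.$$
The case $p=0$ is (2). Since $\Xi,\Xi^0\ge1$,
$$\Big|\frac{F_p}{\Xi}-\frac{F_p^0}{\Xi^0}\Big|\le|F_p-F_p^0|+|F_p^0|\,|\Xi-\Xi^0|.$$
Stability gives $|F_p^0|\le p!\,(ae^B)^p\exp(ae^BL^d)$, and (3) follows. ∎

The same proof covers Boltzmann statistics, where $\chi(\pi)=\mathbf 1_{\pi=\mathrm{id}}$.

## 3. Proof of Theorem 2

From now on $\chi=1$, and $V$ is formed with $v_L\ge0$. By the decay assumption, $v_L\to v$ locally uniformly as $L\to\infty$.

### 3.1. Paths

A *path* of length $\ell(\omega)=k\in\{1,2,\dots\}$ is a continuous map $\omega:[0,k]\to\mathbb R^d$. At time $s\in[0,1]$ it carries $k$ particles, at $\omega(s),\omega(s+1),\dots,\omega(s+k-1)$. Let $U(\omega_1,\dots,\omega_n)\ge0$ be the integral over $s\in[0,1]$ of $V$ evaluated at all the particles carried by these paths. Put
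$$\Phi(\gamma,\omega)=\sum_{i=0}^{\ell(\gamma)-1}\sum_{j=0}^{\ell(\omega)-1}\int_0^1v\big(\gamma(s+i)-\omega(s+j)\big)\,ds,\qquad \Phi_L^\gamma(\omega)=\sum_{m\in\mathbb Z^d}\Phi(\gamma,\omega+Lm).$$
Then $U(\omega_1,\dots,\omega_n)=\sum_iU(\omega_i)+\sum_{i<j}\Phi_L^{\omega_i}(\omega_j)$, and
$$\int_{\mathbb R^d}\Phi(\gamma,x+\eta)\,dx=\ell(\gamma)\,\ell(\eta)\,\|v\|_1. \tag{12}$$

Let $\beta_k$ be a standard Brownian bridge in $\mathbb R^d$ from $0$ to $0$ in time $k$. For $x,y\in\mathbb R^d$ define measures on paths by $W_{x,y}=\sum_{k\ge1}W^k_{x,y}$ and
$$W^k_{x,y}=\sum_{m\in\mathbb Z^d}w^kG_{k\nu}(y+Lm-x)\;\operatorname{Law}\Big(s\mapsto x+\tfrac sk(y+Lm-x)+\sqrt\nu\,\beta_k(s)\Big).$$
Thus $w^{-k}W^k_{x,y}$ is the unnormalised bridge measure of the torus, lifted to $\mathbb R^d$. For $\nu\le\nu_0$, the term $m=0$ of $W^k_{x,y}$ has mass at most $aw_0^{k-1}$. Call the terms with $m\ne0$ *winding*. By (6), if $y-x\in Q$, then
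$$\text{the winding part of }W_{x,y}\text{ has mass at most }C_dL^{-d-1}\sum_k\sqrt k\,w_0^k=O(L^{-d-1}). \tag{13}$$

Put $\lambda(d\eta)=W_{0,0}(d\eta)/\ell(\eta)$. Its non-winding part is
$$\sum_{k\ge1}b_k(\nu)\operatorname{Law}(\sqrt\nu\,\beta_k),\qquad b_k(\nu)=a\,w^{k-1}k^{-1-d/2}. \tag{14}$$
For $\nu=0$ we define $\lambda$ by (14), with $b_1=a$ and all other $b_k=0$. Let $\mu$ be the finite measure given by $\int f\,d\mu=\int_Qdx\int\lambda(d\eta)f(x+\eta)$. For a measurable function $h\ge0$ on paths, set
$$Z(h)=\sum_{n\ge0}\frac1{n!}\int e^{-U(\omega_1,\dots,\omega_n)-\sum_ih(\omega_i)}\,\mu(d\omega_1)\cdots\mu(d\omega_n)\in[1,\infty).$$
At $\nu=0$ all paths are constant and of length one, so $Z(0)=\Xi^0$.

**Lemma 4 (Ginibre [G]).** For $0<\nu\le\nu_0$ we have $\Xi=Z(0)$ and
$$\Gamma_p(x,y)=\sum_{\sigma\in S_p}\int\prod_{i=1}^pW_{x_i,y_{\sigma(i)}}(d\gamma_i)\;e^{-U(\gamma_1,\dots,\gamma_p)}\,\frac{Z\big(\sum_i\Phi_L^{\gamma_i}\big)}{Z(0)}. \tag{15}$$

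*Proof.* Insert into (1) the Feynman–Kac formula
$$w^NK_N(x,y)=\int e^{-U(\omega_1,\dots,\omega_N)}\prod_iW^1_{x_i,y_i}(d\omega_i).$$
All terms are nonnegative. By the Markov property, concatenating $W^k_{x,u}$ with $W^l_{u,y}$ on the torus and integrating over $u\in\Lambda$ gives $W^{k+l}_{x,y}$. Concatenation does not change $U$. So a chain with $k$ links yields $W^k_{x_i,y_{\sigma(i)}}$, and a loop with $l$ links yields $\int_QW^l_{u,u}\,du$.

Number the $c$ loops of $\pi$ in all possible ways, and divide by $c!$. Now prescribe $\sigma$, the chain lengths, and the loop lengths $l_1,\dots,l_c$. There are $n!/(l_1\cdots l_c)$ permutations with numbered loops having these data: place the $n$ labels in the $n$ slots, and divide by the rotations of each loop. The $n!$ cancels the one in (1), and the factors $1/l_j$ are those in $\lambda$. This gives the stated formulas for $F_0$ and $F_p/F_0$. ∎

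### 3.2. The contraction

Define
$$D(h,\gamma)=\log\frac{Z(h)}{Z(h+\Phi_L^\gamma)}\ge0,\qquad r(h,\gamma)=e^{-U(\gamma)-h(\gamma)-D(h,\gamma)}\in[0,1].$$
For $0\le f\in L^1(\mu)$ and $t>0$, termwise differentiation, justified by dominated convergence, gives
$$-\frac d{dt}\log Z(h+tf)=\int f(\omega)\,r(h+tf,\omega)\,\mu(d\omega). \tag{16}$$
Suppose that $h$ is invariant under translations by $L\mathbb Z^d$, and take $f=\Phi_L^\gamma$, which is integrable by (12). Combining the sum over $m$ in $\Phi_L^\gamma$ with the integral over $Q$ in $\mu$, we obtain
$$D(h,\gamma)=\int_0^1dt\int_{\mathbb R^d}dx\int\lambda(d\eta)\;\Phi(\gamma,x+\eta)\;r\big(h+t\Phi_L^\gamma,\;x+\eta\big). \tag{17}$$

Fix sequences $L_j\to\infty$ and $\nu_j\to\nu$ in $[0,\nu_0]$, and write $D_j,r_j$ for the corresponding functions. A sequence of paths is *admissible* if it has fixed length and converges uniformly. A sequence of functions is *admissible* if it has the form
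$$h_j=t_0+\sum_{i=1}^nt_i\,\Phi_{L_j}^{\gamma_{i,j}},$$
where $n\ge0$ and the $t_i\ge0$ are fixed and each $(\gamma_{i,j})_j$ is admissible.

**Lemma 5.** If $(h_j)$ and $(\gamma_j)$ are admissible, then $r_j(h_j,\gamma_j)$ converges.

*Proof.* Write $\operatorname{osc}=\limsup_j-\liminf_j$. By (12), (13) and (17), $D_j(h_j,\gamma_j)/\ell(\gamma_j)$ is bounded by a constant independent of $j$ and of the sequences. So
$$\delta=\sup\frac{\operatorname{osc}D_j(h_j,\gamma_j)}{\ell(\gamma_j)}$$
is finite, where the supremum is over all admissible $(h_j)$ and $(\gamma_j)$. Since $v_L\to v$ locally uniformly, both $U(\gamma_j)$ and $h_j(\gamma_j)$ converge. Therefore, for all admissible sequences,
$$\operatorname{osc}r_j(h_j,\gamma_j)\le\operatorname{osc}D_j(h_j,\gamma_j)\le\delta\,\ell(\gamma_j). \tag{18}$$
It remains to show that $\delta=0$.

Fix admissible $(h_j)$ and $(\gamma_j)$, and let $\ell=\ell(\gamma_j)$. Let $\int$ stand for $\int_0^1dt\int_{\mathbb R^d}dx\sum_k\mathbb E$, where $\mathbb E$ averages over $\beta_k$. Put
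$$\omega_j=x+\sqrt{\nu_j}\,\beta_k,\qquad f_j=b_k(\nu_j)\,\Phi(\gamma_j,\omega_j),\qquad R_j=r_j\big(h_j+t\Phi_{L_j}^{\gamma_j},\,\omega_j\big)\in[0,1].$$
By (12) and (13), winding paths contribute $o(1)$ to (17). So $D_j(h_j,\gamma_j)=\int f_jR_j+o(1)$.

The functions $f_j$ converge pointwise to $f=b_k(\nu)\,\Phi(\lim\gamma_j,\,x+\sqrt\nu\beta_k)$. By (12),
$$\int f_j=\ell\|v\|_1\sum_kk\,b_k(\nu_j)\longrightarrow\int f.$$
Scheffé's lemma gives $f_j\to f$ in $L^1$. Hence $D_j(h_j,\gamma_j)=\int fR_j+o(1)$.

For fixed $(t,x,k,\beta_k)$, both arguments of $r_j$ in $R_j$ are again admissible. So (18) gives $\operatorname{osc}R_j\le\delta k$. Fatou's lemma, applied to $fR_j$ and $f(1-R_j)$, yields
$$\operatorname{osc}D_j(h_j,\gamma_j)\le\int f\operatorname{osc}R_j\le\delta\,\ell\,\|v\|_1\sum_kk^2b_k(\nu)\le\delta\,\ell\,a\|v\|_1\sum_kk\,w_0^{k-1}=q\,\delta\,\ell.$$
Thus $\delta\le q\delta$, and $\delta=0$ by (4). ∎

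### 3.3. Conclusion

We use an elementary criterion for real functions $\phi_L$ on a compact metric space.

> If $\phi_{L_j}(s_j)$ converges whenever $L_j\to\infty$ and $s_j$ converges, then $\phi_L$ converges uniformly to a continuous function.

Indeed, interleaving two sequences shows that the limit depends only on $s=\lim s_j$; call it $\phi(s)$. Given $\epsilon>0$, each $s$ then has a neighbourhood on which $|\phi_L-\phi(s)|\le\epsilon$ for all large $L$. On that neighbourhood $|\phi-\phi(s)|\le\epsilon$ as well. A finite subcover finishes the argument.

*Proof of part 1.* Take $h=0$ and $f=1$ in (16), and integrate over $t\in(0,\infty)$. Since $Z(t)\to1$ as $t\to\infty$, translation invariance on the torus gives
$$g(\nu,L)=\int_0^\infty dt\int\lambda(d\eta)\,r(t,\eta),\qquad 0\le r(t,\eta)\le e^{-t}.$$
Let $L_j\to\infty$ and let $\nu_j$ converge in $[0,\nu_0]$. By (13) and (14),
$$g(\nu_j,L_j)=\int_0^\infty dt\sum_kb_k(\nu_j)\,\mathbb E\,r_j\big(t,\sqrt{\nu_j}\,\beta_k\big)+o(1).$$
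This converges by Lemma 5 and dominated convergence, with majorant $ae^{-t}w_0^{k-1}$. Apply the criterion on $[0,\nu_0]$. ∎

*Proof of part 2.* The integrand in (15) equals the telescoping product
$$\prod_{i=1}^pr\Big(\sum_{l<i}\Phi_L^{\gamma_l},\;\gamma_i\Big)\in[0,1].$$
Fix $\nu\in(0,\nu_0]$. Let $L_j\to\infty$, and let the endpoints $(x,y)$ run through a convergent sequence in $\mathbb R^{dp}\times\mathbb R^{dp}$. By (13), winding paths contribute $o(1)$ to (15).

In the remaining terms, fix the lengths $k_1,\dots,k_p$ and the $p$ bridges. The Gaussian weights converge and are bounded by $\prod_iaw_0^{k_i-1}$. The paths are admissible, so the product above converges by Lemma 5. Dominated convergence and the criterion show that $\Gamma_p$ converges uniformly on compact sets. Its limit satisfies
$$0\le\Gamma_p^\infty(x,y)\le\sum_{\sigma\in S_p}\prod_{i=1}^p\sum_{k\ge1}w^kG_{k\nu}(y_{\sigma(i)}-x_i).$$
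The right-hand side integrates in $y$ to $p!\,(w/(1-w))^p$. ∎

## References

[CSS] J.-M. Combes, R. Schrader, R. Seiler, *Classical bounds and limits for energy distributions of Hamilton operators in electromagnetic fields*, Ann. Phys. 111 (1978), 1–18.

[FKSS] J. Fröhlich, A. Knowles, B. Schlein, V. Sohinger, *Interacting loop ensembles and Bose gases*, Ann. Henri Poincaré 24 (2023), 1439–1503.

[G] J. Ginibre, *Some applications of functional integration in statistical mechanics*, in Mécanique statistique et théorie quantique des champs, Les Houches (1971), 327–427.

[GSS] S. Garouniatis, G. Saksida, V. Sohinger, *The large-mass limit of interacting quantum gases in the continuum*, arXiv:2604.23020 (2026).

[M] E. Meeron, *Bounds, successive approximations, and thermodynamic limits for distribution functions, and the question of phase transitions for classical systems with non-negative interactions*, Phys. Rev. Lett. 25 (1970), 152–155.

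[MP] M. Michelen, W. Perkins, *Analyticity for classical gasses via recursion*, Comm. Math. Phys. 399 (2023), 367–388; arXiv:2008.00972.

[S1] B. Simon, *The classical limit of quantum partition functions*, Comm. Math. Phys. 71 (1980), 247–276.

[S2] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.
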